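\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\F{\mathcal F}
\def\Hn{\mathcal H^n}
\def\LL{\mathcal L}
\def\NN{\mathcal N}
\def\Om{\Omega}
\def\e{\varepsilon}
\def\s{\sigma}
\def\k{\kappa}
\def\pa{\partial}
\def\ov{\overline}
\def\bd{{\rm bd}}
\def\Div{{\rm div}}
\def\dist{{\rm dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bubbling of small capillary droplets]{Bubbling of small capillary droplets:\\ a balancing law and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limits of critical points of the Gauss energy in a smooth container as the volume tends to zero. In every dimension and for every contact angle, a bound on the isoperimetric ratio forces the rescaled droplets to converge to a cluster of tangent balls and spherical caps in static equilibrium. Each cell feels an explicit force, and each point of tangency acts as a cable, which can pull but cannot push or shear. Conversely, every non-degenerate equilibrium whose tangencies lie off the wall is a limit of exact critical points. No minimality or stability is assumed.

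\smallskip
\noindent\textbf{MSC 2020:} 53A10, 76B45, 49Q20, 35J93.

\noindent\textbf{Keywords:} Heintze--Karcher inequality, capillary hypersurface, bubbling, balancing, gluing.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Heintze--Karcher inequality and bubbling}
By Alexandrov's theorem, a bounded connected open set whose smooth boundary has constant mean curvature is a ball. One way to prove this is to show that such a set is an equality case of the Heintze--Karcher inequality \cite{MR}. If the mean curvature is only almost constant, the same inequality shows that the set is close to a finite union of tangent balls of equal radius \cite{CM,DM,JN}. This phenomenon is known as {\it bubbling}.

For a droplet meeting a hyperplane at a constant angle, Alexandrov's theorem is replaced by Wente's \cite{Wente}, and the Heintze--Karcher inequality by the inequalities of Delgadino and Weser \cite{DW} and of Jia, Wang, Xia and Zhang \cite{JWXZ}. Delgadino and Weser used their approach to prove a bubbling theorem on almost flat substrates \cite[Theorem 1.6]{DW}, for hydrophilic angles and under an assumption which excludes collapsing of the boundaries. A quantitative version in the half-space is due to Jia and Zhang \cite{JZ}.

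These theorems provide a list of candidates for the shape of a small equilibrium droplet. They do not say which candidates occur, and this is the question we address.

\subsection{Small droplets in a container}
Let $n\ge2$, let $K\subseteq\R^{n+1}$ be a bounded connected open set with smooth boundary, and let $\s:\pa K\to(-1,1)$ and $g:\R^{n+1}\to\R$ be smooth. The Gauss energy of $\Om\subseteq K$ is
\[
\F(\Om)=P(\Om;K)+\int_{\pa\Om\cap\pa K}\s\,d\Hn+\int_\Om g\,dx\,,
\]
see \cite{Finn}. A {\it critical droplet} is a connected open set $\Om\subseteq K$ such that $M=\ov{K\cap\pa\Om}$ is a smooth embedded hypersurface with non-empty boundary $\bd(M)=M\cap\pa K$ and, for some $\lambda\in\R$,
\begin{equation}\label{EL}
H_M+g=\lambda\quad\mbox{on }M\,,\qquad \nu_M\cdot\nu_K=\s\quad\mbox{on }\bd(M)\,.
\end{equation}
Normals point outwards, and the unit sphere has mean curvature $n$. Equations \eqref{EL} say that $\Om$ is critical for $\F$ at fixed volume.

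Small global minimizers are close to a single spherical cap, by a theorem of Maggi and Mihaila \cite{MM}. The same holds for the local minimizers considered in \cite[Theorem 1.3]{DW}. General critical points behave differently, as the pendent drops with many bulges of Concus and Finn \cite{CF} indicate.

\subsection{The balancing law}
Fix $x_0\in\pa K$ and set $\s_0=\s(x_0)$, $e=-\nu_K(x_0)$ and $\HH=\{x\cdot e>0\}$. A {\it cell} is a set $E_i=B_1(c_i)\cap\HH$ which is either a {\it cap}, meaning $c_i\cdot e=\s_0$, or a {\it ball}, meaning $c_i\cdot e\ge1$. A {\it cluster} is a finite family of disjoint cells whose closures have connected union. We regard $c=(c_1,\dots,c_k)$ as a point of the affine space in which the centers of the balls are free and the centers of the caps stay at height $\s_0$. Gradients with respect to $c$ are taken in this space.

A {\it contact} is a point $p$ where two cells $E_i$ and $E_j$ touch, or where a ball $E_i$ touches $\pa\HH$. In these two cases we set, respectively,
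\[
d_p(c)=|c_i-c_j|\,,\qquad d_p(c)=c_i\cdot e\,.
\]
Two caps can touch only inside $\HH$ if $\s_0>0$, and only on $\pa\HH$ if $\s_0\le0$.

Let $\omega_n$ be the volume of the unit ball of $\R^n$, let $\k_1$ be the volume of a cap, and let
\[
\k_0=\omega_n(1-\s_0^2)^{n/2}\,,\qquad \k_2=\frac{\omega_n}{n+2}\,(1-\s_0^2)^{(n+2)/2}\,.
\]
Write $y_i$ for the projection of $c_i$ on $\pa\HH$ and $H_K$ for the mean curvature of $\pa K$. For $b\in\pa\HH$, the {\it effective energy} is
\begin{equation}\label{U}
U_b(c)=\sum_{\rm balls}\omega_{n+1}\nabla g\cdot c_i+\sum_{\rm caps}\Big\{\big(\k_0\,b+\k_1\nabla g-\k_2\nabla H_K\big)\cdot y_i+\frac{\k_0}2\,\nabla^2\s[y_i,y_i]\Big\}\,,
\end{equation}
where $\nabla g$, $\nabla H_K$ and $\nabla^2\s$ are evaluated at $x_0$.

\begin{definition}
A cluster is {\rm balanced} for $U_b$ if there are numbers $t_p\ge0$, one for each contact, such that
\begin{equation}\label{balance}
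\nabla U_b(c)+\sum_p t_p\,\nabla d_p(c)=0\,.
\end{equation}
It is {\rm non-degenerate} if, in addition, all the $t_p$ are positive, the vectors $\nabla d_p(c)$ are linearly independent, and $c$ is a non-degenerate critical point of the restriction of $U_b$ to the joint level set of the $d_p$.
\end{definition}

Thus a cluster is balanced when it would be at rest if the centers of touching cells were tied by cables.

\begin{theorem}[Balancing law]\label{thm balance}
Let $\Om_l$ be critical droplets with multipliers $\lambda_l$ and volumes $m_l\to0$, and assume that
\begin{equation}\label{ratio}
P(\Om_l;K)\le C\,m_l^{\frac n{n+1}}\,.
\end{equation}
Pick $x_l\in\bd(M_l)$. Then, for large $l$, the number $\e_l=n/(\lambda_l-g(x_l))$ is positive and comparable to $m_l^{1/(n+1)}$. Along a subsequence, $x_l\to x_0$ and:
\begin{enumerate}
\item[(i)] the sets $(\Om_l-x_l)/\e_l$ converge to a cluster in volume and in perimeter, and their free boundaries converge smoothly, up to the wall, away from the contacts;
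\item[(ii)] if the cluster contains a cap, then $\nabla\s(x_l)/\e_l$ has a finite limit $b$, and in particular $\nabla\s(x_0)=0$;
\item[(iii)] the cluster is balanced for $U_b$, where $b=0$ if there are no caps.
\end{enumerate}
\end{theorem}

If the cluster contains a cap and $\nabla^2\s(x_0)$ is invertible, then (ii) gives $|x_l-x_0|=O(\e_l)$, and rescaling about $x_0$ replaces $b$ by $0$. Some assumption like \eqref{ratio} is needed, because small critical droplets can spread along submanifolds of the wall \cite{FM}.

\subsection{Existence of bubbling droplets}
Our second result shows that, for non-degenerate clusters with contacts off the wall, \eqref{balance} is the only obstruction.

\begin{theorem}[Converse]\label{thm exist}
Let $\nabla\s(x_0)=0$, and consider a non-degenerate balanced cluster for $U_0$ whose contacts all lie in the open half-space $\HH$. Then for every small $\e>0$ there is a critical droplet $\Om_\e$, with multiplier $g(x_0)+n/\e$, such that $(\Om_\e-x_0)/\e$ converges to the cluster as in Theorem~\ref{thm balance}{\rm(i)}.
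\end{theorem}

In the physically most relevant cases, \eqref{balance} can be analyzed by hand.

\begin{corollary}\label{cor}
Let $x_0$ be a non-degenerate critical point of $\s$.
\begin{enumerate}
\item[(i)] {\rm Sessile droplets.} Suppose that $\nabla g(x_0)\cdot e>0$. Then every limit cluster at $x_0$ consists of caps, whose centers lie in an affine subspace parallel to the negative eigenspace of $\nabla^2\s(x_0)$. In particular, at a local minimum of $\s$ the limit is a single cap. If $x_0$ has index one, the limit is a straight chain of caps, and when $\s_0>0$ chains of every length occur.
\item[(ii)] {\rm Pendent droplets.} Suppose that $-\nabla g(x_0)\cdot e>\frac{1-\s_0}2|\nabla g(x_0)|$. Then, for every $k$, some limit cluster consists of one cap and a straight chain of $k-1$ balls hanging from it in the direction of $-\nabla g(x_0)$.
\end{enumerate}
\end{corollary}

\begin{remark}
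{\rm Theorem~\ref{thm balance} covers all types of contact, but Theorem~\ref{thm exist} does not. We do not construct droplets converging to degenerate clusters, or to clusters with contacts on the wall. In particular, the existence of the chains in Corollary~\ref{cor}(i) remains open when $\s_0\le0$.}
\end{remark}

Balancing conditions have a long history in the {\it construction} of constant mean curvature surfaces, starting with Kapouleas \cite{Kap}. They rest on the flux formula of Korevaar, Kusner and Solomon \cite{KKS}. Chains of small spheres driven by a scalar curvature or by a prescribed mean curvature were built by Butscher and Mazzeo \cite{BM} and by Butscher \cite{But}. Theorem~\ref{thm exist} belongs to this tradition, and its proof adapts the Cauchy data matching of Mazzeo and Pacard \cite{MP}. The role of $H_K$ for a single small cap with $\s=0$ is due to Fall \cite{Fall}, and Laurain \cite{Lau} located small constant mean curvature spheres in three-manifolds.

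The point of Theorem~\ref{thm balance} is that nothing is known in advance about the droplet near a contact: we have no bound on its topology, curvature or Morse index there. The forces to be detected have size $\e^2$, while the wall already deforms the caps at order $\e$. We get around both difficulties by completing each cell to an exact solution of a penalized equation. The maximum principle puts this solution inside the droplet, and the penalization term is then a {\it positive} measure which represents the contact forces.

\subsection{Organization of the paper}
Section~\ref{sec:hyp} fixes the notation and computes the force on a single cell. Part (i) of Theorem~\ref{thm balance} is proved in Section~\ref{sec:comp}, and parts (ii) and (iii) in Section~\ref{sec:force}. Theorem~\ref{thm exist} and Corollary~\ref{cor} are proved in Sections~\ref{sec:glue} and~\ref{sec:cor}.

\section{Hypotheses and Notation}\label{sec:hyp}

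\noindent{\bf Rescaling.} Given $x_*\in\pa K$ near $x_0$ and $\e>0$, we apply the map $x\mapsto(x-x_*)/\e$, followed by a small rotation taking $-\nu_K(x_*)$ to $e$, which we omit from the notation. On bounded sets the new container $K_\e$ is $O(\e)$-close to $\HH$ in every $C^j$ norm. If $\lambda=g(x_*)+n/\e$, then \eqref{EL} becomes $H_M=h$ and $\nu_M\cdot\nu_{K_\e}=\s_\e$, where
\[
h(x)=n-\e\big(g(x_*+\e x)-g(x_*)\big)\,,\qquad \s_\e(x)=\s(x_*+\e x)\,.
\]
Note that $h=n+O(\e^2)$ on bounded sets.

\medskip

\noindent{\bf First variation.} Let $E\subseteq K_\e$ have free boundary $M$ and wetted region $\Sigma$. For a vector field $X$ tangent to the wall, set
\[
\delta\F(E)[X]=\int_M\Div^MX+\int_\Sigma\Div^\Sigma(\s_\e X)-\int_E\Div(hX)\,.
\]
If $E$ satisfies Young's law $\nu_M\cdot\nu_{K_\e}=\s_\e$, this equals $\int_M(H_M-h)X\cdot\nu_M$. When $E$ is bounded by a closed hypersurface we ignore the wall, drop the second term, and allow any $X$. For a function $\eta$ and a vector field $w$ we write
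\begin{equation}\label{split}
\delta\F(E)[\eta w]=\Phi(E;\eta,w)+\Psi(E;\eta,w)\,,
\end{equation}
where $\Phi$ collects the terms containing $\nabla\eta$, and
\[
\Psi(E;\eta,w)=\int_M\eta\,\Div^Mw+\int_\Sigma\eta\,\Div^\Sigma(\s_\e w)-\int_E\eta\,\Div(hw)\,.
\]

\medskip

\noindent{\bf Cells and their translations.} Let $(y,z)$ be Fermi coordinates in $K_\e$: here $z$ is the distance from the wall and $y$ are normal coordinates on the wall, centered at the origin. Caps are placed in $K_\e$ through these coordinates, and balls through the Euclidean ones. A {\it translation} of a ball is a constant vector field. A translation of a cap is a constant combination of the fields $\pa/\pa y^a$.

\medskip

\noindent{\bf Graphs.} Let $S_i=\ov{\HH\cap\pa E_i}$, with normal $\nu_i$. We denote by $S_i[v]$ the graph of a small function $v$ over $S_i$, taken along a fixed vector field which has normal component $1$ and, for a cap, is tangent to the wall. Set
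\[
\NN[v]=\Big(H_{S_i[v]}-h\,,\ \frac{\s_\e-\nu_{S_i[v]}\cdot\nu_{K_\e}}{\sqrt{1-\s_0^2}}\Big)\,,
\]
where the second component is defined on $\bd(S_i)$ and is absent for a ball. Fix $\alpha\in(0,1)$. The map $\NN:C^{2,\alpha}\to C^{0,\alpha}\times C^{1,\alpha}$ depends smoothly on $(v,\e,x_*)$. At $(0,0,x_0)$ it vanishes, and its differential in $v$ is
\[
\LL v=\big(-\Delta v-nv\,,\ \pa_\mu v-qv\big)\,,\qquad q=-\frac{\s_0}{\sqrt{1-\s_0^2}}\,,
\]
where $\mu$ is the outer conormal.

The kernel of $\LL$ consists of the normal components of the translations. This is clear for a ball. For a cap, separate variables, with $\vartheta$ the polar angle. In degree zero the regular solution $\cos\vartheta$ violates the boundary condition. In degree one the regular solution $\sin\vartheta$ satisfies it and is positive, so $\LL$ is positive definite in all higher degrees.

\begin{lemma}\label{lem wedge}
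Let $E$ be a smooth open set with $E\cap K\subseteq\Om$, and let $x\in\pa E\cap\bd(M)$ satisfy $\nu_E(x)\ne-\nu_K(x)$. Then $\nu_E\cdot\nu_K\le\nu_M\cdot\nu_K$ at $x$.
\end{lemma}

\begin{proof}
The non-empty cone $\{\xi\cdot\nu_E<0,\ \xi\cdot\nu_K<0\}$ is contained in $\{\xi\cdot\nu_M\le0\}$. Hence $\nu_M$ is a non-negative combination of $\nu_E$ and $\nu_K$.
\end{proof}

The next lemma explains formula \eqref{U}.

\begin{lemma}\label{lem bulk}
Let $w$ be a translation of a cell $E_i$. Let $\beta=\e^2$ for a ball and $\beta=\e^2+\e|\nabla\s(x_*)|$ for a cap. As $(\e,x_*)\to(0,x_0)$,
\[
\Psi(E;\eta,w)=\Psi_0(E;\eta,w)+o(\beta)\,,
\]
uniformly for $|\eta|\le1$ and for sets $E$ of bounded perimeter contained in a fixed ball. Here the integrands of $\Psi_0$ are $\eta$ times polynomials in the position and the normal, with coefficients $O(\beta)$, and
\[
\Psi_0(E_i;1,w)=\e^2\,\nabla_{c_i}U_b\cdot w\,,\qquad b=\nabla\s(x_*)/\e\,.
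\]
\end{lemma}

\begin{proof}
We have $\nabla h=-\e^2\nabla g(x_0)+o(\e^2)$. This settles the case of a ball and gives the term with $\k_1$ for a cap. The term with $\k_0$ comes from
\[
\nabla\s_\e(y)=\e\nabla\s(x_*)+\e^2\nabla^2\s(x_0)\,y+o(\e^2)\,.
\]
It remains to account for the metric. Let $w=\pa/\pa y^1$ and let $A$ be the second fundamental form of $\pa K$. The Euclidean metric is $dz^2+G_{ab}\,dy^ady^b$, with $G_{ab}=\delta_{ab}+O(\e)$ and
\[
\pa_1G_{ab}=\e^2\big(\ell_{ab}(y)-2z\,\nabla_1A_{ab}(x_0)\big)+o(\e^2)\,,
\]
where $\ell_{ab}$ is linear in $y$. The contribution to $\Psi_0(E_i;1,w)$ is the leading part of $\frac12\int\pa_1G_{ab}\,dT^{ab}$. Here $T$ is the matrix-valued measure given by the tangential projection on $S_i$, plus $\s_0$ times the tangential projection on the wetted disk, minus $n$ times the identity on $E_i$.

Since the cap is critical in $\HH$, we have $\int\nabla X:dT=0$ for every horizontal field $X$. Every symmetric matrix which is linear in $y$ is the symmetrized gradient of a quadratic field, so $\ell_{ab}$ contributes nothing. By rotational symmetry, $\int z\,dT^{ab}=\k\,\delta^{ab}$ for some $\k$. The choice $X=z(y-y_i)$ and the divergence theorem give
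\[
n\k=\int_{S_i}|y-y_i|^2\,\nu_i\cdot e=\int_{\pa E_i\cap\pa\HH}|y-y_i|^2=n\k_2\,.
\]
The metric therefore contributes $-\e^2\k_2\nabla_1H_K$.
\end{proof}

\section{Compactness}\label{sec:comp}

\subsection{Proof of Theorem~\ref{thm balance}(i)}
The main tool is the argument of Montiel and Ros \cite{MR}, with the shifted balls used in \cite{JWXZ}. Recovering the bubbles from inner parallel sets follows an idea of \cite{JN}.

\medskip

\noindent{\it Step one: the scale.} Rescale for the moment by $m_l^{1/(n+1)}$. The sets then have unit volume and bounded perimeter; the wetted area is controlled by applying the divergence theorem to an extension of $\nu_K$. By the relative isoperimetric inequality, some unit cube contains a definite amount of volume. After translations, the sets thus converge locally to a set of positive finite volume in $\R^{n+1}$ or in a half-space. Test the equation with a field supported away from the wall whose divergence has non-zero integral on this set. We find that $\tilde h_l=m_l^{1/(n+1)}\lambda_l$ is bounded, and the rescaled mean curvature is $\tilde h_l+o(1)$.

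By Lemma~\ref{lem density} below, $M_l$ is covered by a bounded number of unit balls. If the diameters of the connected sets $\Om_l$ were unbounded, these sets would contain points arbitrarily far from $M_l$, against the volume bound. So the diameters are bounded.

Now test the equation with the position vector of the Fermi coordinates at $x_l$, and use $\Hn(\Sigma_l)=\int_{M_l}\nu\cdot e+o(1)$. This gives
\begin{equation}\label{mink}
n\int_{M_l}(1+\s_0\,\nu\cdot e)=(n+1)\,\tilde h_l\,|\Om_l|+o(1)\,.
\end{equation}
The left-hand side is bounded below by the isoperimetric inequality, so $\tilde h_l\ge c>0$. Hence $\e_l$ is comparable to $m_l^{1/(n+1)}$.

From now on we rescale as in Section~\ref{sec:hyp}, with $x_*=x_l$ and $\e=\e_l$. We keep the names $\Om_l$, $M_l$, $\Sigma_l$ and write $K_l$ for the container. Then $H_{M_l}\to n$ uniformly, \eqref{mink} holds with $n$ in place of $\tilde h_l$, and we may assume that $\Om_l\to\Om_\infty\subseteq\HH$ in $L^1$, with $|\Om_\infty|>0$.

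\medskip

\noindent{\it Step two: almost equality in the Heintze--Karcher inequality.} Let $\s'_l=\s(x_l)+\sqrt{\e_l}$. For $y\in\Om_l$, the balls $B_t(y+t\s_l'e)$ increase with $t$. Let $r_l(y)$ be the first $t$ for which the closure of this ball meets $M_l$, say at $x$. The numbers $r_l(y)$ are bounded. As the wall is almost flat, the ball meets $K_l$ in a connected set, which is therefore contained in $\Om_l$.

The outer normal of the ball at $x$ is $\xi=(x-y)/t-\s_l'e$. If $x$ were on the wall, then $(x-y)\cdot\nu_{K_l}(x)\ge-C\e_l|x-y|^2$, whence
\[
\xi\cdot\nu_{K_l}(x)\ge\s_l'-C\e_l>\s_{\e_l}(x)\,,
\]
contradicting Lemma~\ref{lem wedge}. So $x$ is an interior point, the principal curvatures $k_j$ at $x$ are at most $1/t$, and
\[
y=\zeta(x,t):=x-t\big(\nu(x)+\s_l'e\big)\,.
\]
Let $Z_l$ be the set of all the pairs $(x,t)$ obtained in this way. Let $T_l(x)\le n/H_{M_l}(x)$ be the supremum of the $t$ with $(x,t)\in Z_l$, or $0$ if there is none. The Jacobian of $\zeta$ is $(1+\s_l'\nu\cdot e)\prod_j(1-tk_j)$. By the area formula and the arithmetic-geometric mean inequality, for $0\le s<1$,
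\begin{equation}\label{hk}
|\{r_l>s\}|\le\int_{M_l\cap\{T_l>s\}}(1+\s_l'\,\nu\cdot e)\int_s^{T_l(x)}\Big(1-\frac{tH_{M_l}}n\Big)^ndt\le(1-s)^{n+1}|\Om_\infty|+o(1)\,,
\end{equation}
where the last inequality uses \eqref{mink}. For $s=0$ the left-hand side is $|\Om_l|$, so $T_l\to1$ in measure. Choose $\eta_l\to0$ such that $\Hn(\{T_l\le1-\eta_l\})\to0$.

\medskip

\noindent{\it Step three: the cells.} We may assume that the sets $\{r_l\ge1-\eta_l\}$ converge in the Hausdorff distance to a compact set $\mathcal A\subseteq\ov\HH$. Put $W_r(a)=B_r(a+r\s_0e)\cap\HH$.

Outside a set of volume $o(1)$, every point of $\Om_l$ is of the form $\zeta(x,t)$ with $(x,t')\in Z_l$ for some $t'\ge\max\{t,1-\eta_l\}$. Such a point lies in the closed ball of radius $t'$ associated with $\zeta(x,t')$. Therefore
\begin{equation}\label{cover}
\Om_\infty\subseteq\bigcup_{a\in\mathcal A}\ov{W_1(a)}\qquad\mbox{up to a null set.}
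\end{equation}
Conversely, if $y\in W_r(a)$ with $a\in\mathcal A$ and $r<1$, the triangle inequality shows that $y\in\Om_l$ and $r_l(y)>1-r$ for large $l$. By \eqref{hk} and Fatou's lemma,
\begin{equation}\label{small}
\Big|\bigcup_{a\in\mathcal A}W_r(a)\Big|\le r^{n+1}|\Om_\infty|\,.
\end{equation}
Set $V(a)=\k_1$ if $a\in\pa\HH$ and $V(a)=\omega_{n+1}$ otherwise. Letting $r\to0$ in \eqref{small}, we see that $\mathcal A$ is finite and $\sum_aV(a)\le|\Om_\infty|$. On the other hand, \eqref{cover} gives
\[
|\Om_\infty|\le\sum_a|W_1(a)|\le\sum_aV(a)\,.
\]
Equality holds throughout. Hence the sets $W_1(a)$ are disjoint, each of them is a cap or a full ball, and their union is $\Om_\infty$.

\medskip

\noindent{\it Step four: convergence.} Let $M_\infty=\bigcup_iS_i$. By \eqref{mink} and the same identity for each cell,
\[
\int_{M_l}(1+\s_0\,\nu\cdot e)\to(n+1)|\Om_\infty|=\int_{M_\infty}(1+\s_0\,\nu\cdot e)\,.
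\]
The integrand is at least $1-|\s_0|$, and the integral is lower semicontinuous on open subsets of $\HH$. So no area accumulates on the wall. It follows that $\int_{M_l}\nu\cdot e$ converges to $\int_{M_\infty}\nu\cdot e$, and then that $\Hn(M_l)\to\Hn(M_\infty)$. By Reshetnyak's continuity theorem, $M_l\to M_\infty$ as varifolds. The wetted regions converge by the divergence theorem.

Lemma~\ref{lem density} now gives $M_l\to M_\infty$ and $\ov{\Om_l}\to\ov{\Om_\infty}$ in the Hausdorff distance. In particular $\ov{\Om_\infty}$ is connected, so the cells form a cluster. Away from the contacts, the convergence is smooth in the interior by Allard's theorem \cite[Chapter 5]{Simon} and elliptic regularity. At the wall it is smooth by Lemma~\ref{lem reg}. \qed

\subsection{Supporting lemmas}

\begin{lemma}\label{lem density}
Suppose that the rescaled hypersurfaces $M_l$ have uniformly bounded mean curvature. Then $\Hn(M_l\cap B_r(x))\ge c\,r^n$ for all $x\in M_l$ and $r\le1$, with $c>0$ independent of $l$.
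\end{lemma}

\begin{proof}
Let $Y$ extend $\nu_{K_l}$ with bounded $C^1$ norm. On $\bd(M_l)$ the conormal satisfies $\mu\cdot Y=\sqrt{1-\s^2}\ge c$. For $\varphi\ge0$, the divergence theorem applied to $\varphi Y$ gives $\int_{\bd(M_l)}\varphi\le C\int_{M_l}(\varphi+|\nabla\varphi|)$. The Michael--Simon inequality for hypersurfaces with boundary then becomes
\[
\|\varphi\|_{L^{n/(n-1)}(M_l)}\le C\int_{M_l}(\varphi+|\nabla\varphi|)\,.
\]
Thus $f(r)=\Hn(M_l\cap B_r(x))$ satisfies $f^{(n-1)/n}\le C(f+f')$, and we integrate this inequality.
\end{proof}

General boundary regularity theorems for capillary varifolds can be found in \cite{DEGL,GW}. For limits of smooth hypersurfaces, a blow-up argument in the spirit of \cite{White} is enough.

\begin{lemma}\label{lem reg}
Let $x_\infty$ be a point on the contact line of a cap which is not a contact. Then $M_l\to M_\infty$ smoothly, up to the boundary, near $x_\infty$.
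\end{lemma}

\begin{proof}
For $x\in\bd(M_l)$, using balls in Fermi coordinates centered at $x$, let
\[
\Theta(x,r)=\frac{\Hn(M_l\cap B_r)+\s_{\e_l}(x)\,\Hn(\Sigma_l\cap B_r)}{\omega_nr^n}\,.
\]
Radial fields are tangent to the wall, so the usual computation shows that $\exp(Cr)(\Theta+2)$ is non-decreasing in $r$. Moreover $\Theta(x,0^+)=(1+\s_{\e_l}(x))/2$. Together with the varifold convergence, this gives $\Theta(z_l,r_l)\to(1+\s_0)/2$ whenever $z_l\in\bd(M_l)$, $z_l\to x_\infty$ and $r_l\to0$.

Let $(V,\Sigma,\Gamma)$ be a limit of $(M_l,\Sigma_l,\bd(M_l))$, blown up at such points $z_l$ and scales $r_l$. The varifold $V+\s_0\Sigma+2\,\pa\HH$ is stationary for fields tangent to the wall, and it has constant density ratios about every point of $\Gamma$. It is therefore a cone about each such point, and is invariant under translations along the linear span of $\Gamma$.

Suppose that $(V,\Sigma)$ is sufficiently close to a {\it model}, by which we mean a half-hyperplane of multiplicity one satisfying Young's law, with its wetted half of the wall. By Lemma~\ref{lem density} the supports are close too. Then $\Gamma$ separates a wet region from a dry one, so its span has dimension at least $n-1$. The dimension is not $n$, because $V$ is not invariant along the whole wall. It follows that $\Sigma$ is a half of the wall and that $V$ is a half-hyperplane of multiplicity one. Stationarity fixes the angle, so $(V,\Sigma)$ is itself a model.

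If $r_l\to0$ slowly enough, the limit is a model. If the limit were not a model for smaller scales, by continuity in the scale we could find a limit at a small positive distance from the set of models, which we have just excluded. So every limit is a model.

Finally, suppose that the second fundamental forms are unbounded in every neighborhood of $x_\infty$. By point picking there are $y_l\to x_\infty$ at which their norms $a_l$ tend to infinity, while these norms are at most $2a_l$ on balls of radius much larger than $1/a_l$ about $y_l$. Let $\rho_l=\dist(y_l,\bd(M_l))$, and blow up at a nearest point of $\bd(M_l)$. If $a_l\rho_l\to\infty$, the limit at scale $\rho_l$ is a model, and Allard's theorem at $y_l$ gives a contradiction. Otherwise, Schauder estimates for the oblique problem give a smooth non-flat limit at scale $1/a_l$, again a contradiction. The curvature bound, multiplicity one and Schauder estimates give the lemma.
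\end{proof}

\section{Contact forces}\label{sec:force}

We keep the notation of Section~\ref{sec:comp}. Let $\beta_l=\e_l^2+\e_l|\nabla\s(x_l)|$ if the cluster contains a cap, and $\beta_l=\e_l^2$ otherwise.

Fix a small $R>0$. For each contact $p$, let $\eta_p$ be a cut-off function equal to $1$ on $B_R(p)$ and supported in $B_{2R}(p)$. The compact sets $\ov{E_i}\setminus\bigcup_pB_R(p)$ have disjoint neighborhoods $O_i$, which avoid the wall when $E_i$ is a ball. For large $l$ they cover $\ov{\Om_l}\setminus\bigcup_pB_R(p)$. We write $\Phi_i(\Om_l;\eta_p,w)$ for the part of $\Phi(\Om_l;\eta_p,w)$ which comes from $O_i$. This is the force exerted on the $i$-th cell through the contact $p$, in the direction $w$.

\begin{proposition}\label{prop force}
For every small $R$, every $\Lambda\ge\Lambda_0(R)$ and all large $l$, there are numbers $t_{i,p}\ge0$, indexed by the cells $E_i$ and their contacts $p$, such that
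\begin{equation}\label{cable}
\big|\Phi_i(\Om_l;\eta_p,w)-t_{i,p}\,\nu_i(p)\cdot w\big|\le\Big(CR+\frac{C_R}\Lambda+o(1)\Big)\,s_l\,,\qquad s_l=\beta_l+\sum_{i,p}t_{i,p}\,.
\end{equation}
Here $w$ is a unit translation of $E_i$ or, if $p\in\HH$, any constant unit vector. The constant $C$ is independent of $R$ and $\Lambda$, the constant $C_R$ is independent of $\Lambda$, and $o(1)\to0$ as $l\to\infty$.
\end{proposition}

\begin{proof}
Fix $i$. Let $\chi:S_i\to[0,1]$ be smooth, vanish on the balls $B_{R/8}(p)$, and be equal to $1$ outside the balls $B_{R/4}(p)$. Over a neighborhood of the support of $\chi$, the hypersurface $M_l$ is a graph $S_i[u]$, with $u\to0$ smoothly.

\medskip

\noindent{\it Step one: completing the cell.} If $R$ is small and $\Lambda\ge\Lambda_0(R)$, the quadratic form
\[
\int_{S_i}\big(|\nabla v|^2-nv^2+\Lambda\chi v^2\big)-q\int_{\bd(S_i)}v^2
\]
is coercive. Otherwise, letting $\Lambda\to\infty$, we would find a non-zero function supported in the balls $\ov{B_{R/4}(p)}$ on which the form with $\Lambda=0$ is non-positive, against the Poincar\'e and trace inequalities. By the implicit function theorem, for large $l$ there is a function $v$, tending to $0$ in $C^{2,\alpha}(S_i)$, such that
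\begin{equation}\label{pen}
\NN[v]=\big(\Lambda\chi\,(u-v)\,,\,0\big)\,.
\end{equation}
Let $E'$ be the set enclosed by $S_i[v]$. If $E_i$ is a ball, $E'$ is allowed to cross the wall.

\medskip

\noindent{\it Step two: the completed cell lies in the droplet.} By coercivity, the solution $\psi$ of $\LL\psi+(\Lambda\chi\psi,0)=(1,1)$ is positive. Put $v_s=v-s\psi$. There is $s_0>0$ such that, for large $l$ and $0<s\le s_0$,
\begin{equation}\label{barrier}
H_{S_i[v_s]}-h<\Lambda\chi\,(u-v_s)\quad\mbox{on }S_i\,,\qquad \nu_{S_i[v_s]}\cdot\nu_{K_l}>\s_{\e_l}\quad\mbox{on }\bd(S_i)\,.
\end{equation}
For $s=s_0$ and large $l$, the part of $K_l$ enclosed by $S_i[v_s]$ lies in $\Om_l$, and its closure misses $M_l$. Decrease $s$, and suppose that $S_i[v_s]$ first touches $M_l$ at a point $x$ for some $s>0$.

Suppose that $x\in K_l$. At the corresponding point of $S_i$, either $\chi=0$ or $v_s=u$. In both cases \eqref{barrier} gives $H_{S_i[v_s]}<h=H_{M_l}$ at $x$, which is impossible for a touching from inside.

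Suppose that $x\in\bd(M_l)$. If $E_i$ is a cap, \eqref{barrier} contradicts Lemma~\ref{lem wedge}. If $E_i$ is a ball, then $x$ is close to its lowest point, provided $s_0$ is small. There $\nu_{S_i[v_s]}\cdot\nu_{K_l}$ is close to $1$, and Lemma~\ref{lem wedge} is again contradicted.

So there is no touching for $s>0$, and $\phi=u-v$ is non-negative on the support of $\chi$. Consequently
\[
\mathfrak m=\Lambda\chi\phi\,\Hn|_{S_i}
\]
is a non-negative measure. We set $t_{i,p}=\int\eta_p\,d\mathfrak m$.

\medskip

\noindent{\it Step three: the measure concentrates at the contacts.} Subtract \eqref{pen} from $\NN[u]=0$. On $\{\chi=1\}$ this gives $\tilde L\phi+\Lambda\phi=0$. Up to a positive factor close to $1$, $\tilde L$ is a uniformly elliptic operator in divergence form, and $\phi$ satisfies a homogeneous Robin condition for the associated conormal derivative. For large $l$, the coefficients are bounded independently of $\Lambda$.

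Since $\phi\ge0$, it is a subsolution of $\tilde L$. Let $S'=S_i\setminus\bigcup_pB_{R/2}(p)$. The local boundedness of subsolutions and Caccioppoli's inequality give
\begin{equation}\label{decay}
\|\phi\|_{H^1(S')}\le C_R\int_{S_i}\chi\phi=\frac{C_R}\Lambda\,\mathfrak m(S_i)\,.
\end{equation}
Testing the equation for $\phi$ with $1-\sum_p\eta_p$, we also get
\[
\int\Big(1-\sum_p\eta_p\Big)\,d\mathfrak m\le C_R\|\phi\|_{H^1(S')}\,.
\]
After increasing $\Lambda_0(R)$, it follows that $\mathfrak m(S_i)\le2\sum_pt_{i,p}\le2s_l$.

\medskip

\noindent{\it Step four: conclusion.} The set $E'$ satisfies Young's law when $E_i$ is a cap, so \eqref{pen} gives
\[
\delta\F(E')[\eta_pw]=\int_{S_i[v]}(H-h)\,\eta_p\,w\cdot\nu=t_{i,p}\,\nu_i(p)\cdot w+\big(O(R)+o(1)\big)\,\mathfrak m(S_i)\,.
\]
By Lemma~\ref{lem bulk}, $|\Psi(E';\eta_p,w)|\le(CR^n+o(1))\beta_l$. Finally, $\Phi_i(\Om_l;\eta_p,w)$ and $\Phi(E';\eta_p,w)$ are the values at $u$ and at $v$ of one first-order integral functional on $S'$. By the trace inequality they differ by at most $C_R\|\phi\|_{H^1(S')}$. Now \eqref{cable} follows from \eqref{split} and \eqref{decay}.
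\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm balance}(ii) and (iii)]
Let $R\to0$ and $\Lambda\to\infty$ with $l$, so slowly that the right-hand side of \eqref{cable} and all the errors below are $o(s_l)$.

\medskip

\noindent{\it Step one: action and reaction.} Let $p$ be a contact of two cells $E_i$ and $E_j$. Let $w$ be the unit field in the direction of $c_j-c_i$, taken constant if $p\in\HH$, and as a translation of the two caps if $p\in\pa\HH$. Since $\delta\F(\Om_l)[\eta_pw]=0$ and $\Psi(\Om_l;\eta_p,w)=o(\beta_l)$, we have
\[
\Phi_i(\Om_l;\eta_p,w)+\Phi_j(\Om_l;\eta_p,w)=o(s_l)\,.
\]
As $\nu_i(p)\cdot w=-\nu_j(p)\cdot w>0$, \eqref{cable} gives $t_{i,p}=t_{j,p}+o(s_l)$.

For every type of contact and every translation $w$ of $E_i$, the number $\nu_i(p)\cdot w$ is a fixed positive multiple of $-\nabla_{c_i}d_p\cdot w$. The factor is $\sqrt{1-\s_0^2}$ for two caps touching on the wall, and $1$ otherwise. So there are $t_p^l\ge0$ such that $s_l\le C(\beta_l+\sum_pt_p^l)$ and
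\begin{equation}\label{cable2}
\Phi_i(\Om_l;\eta_p,w)=-t_p^l\,\nabla_{c_i}d_p\cdot w+o(s_l)\,.
\end{equation}

\medskip

\noindent{\it Step two: equilibrium of each cell.} Let $w$ be a translation of $E_i$. Test $\delta\F(\Om_l)=0$ with the field which, on $\ov{\Om_l}$, equals $(1-\sum_p\eta_p)w$ in $O_i$ and vanishes elsewhere. By Lemma~\ref{lem bulk} and part (i), with $b_l=\nabla\s(x_l)/\e_l$,
\[
\e_l^2\,\nabla_{c_i}U_{b_l}\cdot w-\sum_p\Phi_i(\Om_l;\eta_p,w)=o(s_l)\,.
\]
In view of \eqref{cable2}, this reads
\begin{equation}\label{approx}
\e_l^2\,\nabla U_{b_l}(c)+\sum_pt_p^l\,\nabla d_p(c)=o(s_l)\,.
\end{equation}

\medskip

\noindent{\it Step three: the size of the forces.} Pair \eqref{approx} with a common horizontal translation of all the cells, which changes no $d_p$. If there is a cap, we get $\e_l|\nabla\s(x_l)|\le C\e_l^2+o(s_l)$. In all cases, therefore, $\beta_l\le C\e_l^2+o(s_l)$.

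Next, pair \eqref{approx} with the dilation $\dot c_i=c_i-\s_0e$. It keeps the caps at height $\s_0$ and increases every $d_p$ at a positive rate. Because $t_p^l\ge0$, we get $\sum_pt_p^l\le C\beta_l+o(s_l)$.

Hence $s_l\le C\e_l^2$. The sequences $t_p^l/\e_l^2$ are bounded, and so is $b_l$ if there is a cap. We divide \eqref{approx} by $\e_l^2$ and pass to a subsequence.
\end{proof}

\section{Construction of bubbling droplets}\label{sec:glue}

\subsection{Necks}
Use coordinates $(x',x_{n+1})$ and set $\rho=|x'|$. Fix a small $r>0$. For small $\tau>0$, let $D_\tau$ be the portion $\{\rho\le r\}$ of a neck of the embedded Delaunay hypersurface with mean curvature $n$ and flux $\tau$, centered at the origin and with vertical axis. Its waist radius $a$ and the radial component $\nu_\rho$ of its normal satisfy
\begin{equation}\label{del}
n\omega_n\big(\rho^{n-1}\nu_\rho-\rho^n\big)=n\omega_n\big(a^{n-1}-a^n\big)=\tau\,.
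\end{equation}
The neck is the union of two graphs $\pm f_\tau(\rho)$. By \eqref{del}, for $\rho\ge2a$,
\begin{equation}\label{gap}
f_\tau\ge c\,(\rho^2+a)\,,\qquad|\nabla f_\tau|+\rho|\nabla^2f_\tau|\le C(\rho+a/\rho)\,.
\end{equation}
As $\tau\to0$, the function $f_\tau$ tends to $f_0=1-\sqrt{1-\rho^2}$, and $D_\tau/a$ tends to a catenoid. We call a function on a sphere $\{\rho={\rm const}\}$ {\it low} if it is a combination of spherical harmonics of degrees $0$ and $1$, and {\it high} if it is orthogonal to them.

\begin{lemma}\label{lem neck}
There are $\delta_0,C>0$ such that the following holds for all $0<\delta\le\delta_0$ and $C_0>0$, when $\tau$ is small in terms of $\delta$ and $C_0$. Suppose that $\|h-n\|_{C^2(B_1)}\le C_0\tau$, and let $\varphi^\pm$ be high functions on $\{\rho=r\}$ with $C^{2,\alpha}$ norm at most $\delta$. Then there is an embedded hypersurface $N$ with mean curvature $h$ such that:
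\begin{enumerate}
\item[(i)] $N$ is the graph over $D_\tau$ of a function $u$ with $|u|+\rho|\nabla u|+\rho^2|\nabla^2u|\le C\delta\rho^{7/4}$;
\item[(ii)] over $\{r/2\le\rho\le r\}$, $N$ consists of two vertical graphs $f^\pm$, and on $\{\rho=r\}$ the functions $f^\pm\mp f_\tau-\varphi^\pm$ are low and of size at most $C\delta^2$;
\item[(iii)] if $\hat f^\pm$ are the graphs over the whole disk, close to $\pm f_0$, with mean curvature $h$ and the same boundary values as $f^\pm$, then $f^\pm-\hat f^\pm\to0$ in $C^{2,\alpha}(\{r/2\le\rho\le r\})$ as $\tau\to0$, uniformly in the data.
\end{enumerate}
Moreover, $N$ depends continuously on $(\tau,h,\varphi^\pm)$ in the $C^2$ topology.
\end{lemma}

We first use the lemma, and prove it at the end of the section.

\subsection{Proof of Theorem~\ref{thm exist}}
Rescale with $x_*=x_0$. Let $c^*$ be the cluster and let $t^*=(t_p^*)$ be its multipliers. Take $r$ so small that the balls $B_{4r}(p)$ are disjoint and away from the wall. On each $S_i$ fix a non-negative bump function supported away from these balls and from the wall, and let $\mathcal Z_i$ be the product of this function with $\ker\LL$. By the Fredholm alternative there is a bounded operator $\mathcal G$, with values orthogonal to $\ker\LL$, which inverts $\LL$ modulo $\mathcal Z_i\times\{0\}$.

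We fix a small $\delta$ and then let $\e\to0$. Constants do not depend on $\delta$.

\medskip

\noindent{\it Step one: the unknowns.} For each contact $p$ of $E_i$ we introduce a vector $z_{i,p}\in\R^{n+1}$. Since the $\nabla d_p$ are independent, the solutions $c$ near $c^*$ of the equations
\[
|(c_i+z_{i,p})-(c_j+z_{j,p})|=2\qquad\mbox{for every contact $p$ of $E_i$ and $E_j$}
\]
form a smooth family $c(s,z)$, where $s\mapsto c(s,0)$ is a chart of $\bigcap_p\{d_p=2\}$ with $c(0,0)=c^*$. By non-degeneracy, the map
\[
G_0(s,t)=\nabla U_0(c(s,0))+\sum_pt_p\nabla d_p(c(s,0))
\]
vanishes at $(0,t^*)$ and has an invertible differential $J$ there.

Let $\mathcal B$ be the set of all $(v,z,s,t)$ such that $v_i\perp\ker\LL$ and
\[
\|v_i\|_{C^{2,\alpha}}\le\delta^3\,,\qquad|z|\le\delta^2\,,\qquad|(s,t-t^*)|\le\delta\,.
\]
It is convex, and it is compact if we use the $C^2$ topology for $v$. By interpolation, all the maps below are continuous for this topology. Given a point of $\mathcal B$, let $S_i[v_i]$ be the graph over the cell with center $c_i(s,z)$.

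\medskip

\noindent{\it Step two: inserting the necks.} At a contact $p$ of $E_i$ and $E_j$, choose Euclidean coordinates in which $c_i+z_{i,p}$ and $c_j+z_{j,p}$ are the points $(0,\pm1)$. Over $\{\rho\le2r\}$, the part of $S_i[v_i]$ near $p$ is a vertical graph
\[
F_{i,p}=\pm f_0+\ell_{i,p}(z_{i,p})+O(\delta^3)\,.
\]
Here $\ell_{i,p}$ is the linearized effect of translating the sphere. After restriction to $\{\rho=r\}$ it is an isomorphism from $\R^{n+1}$ onto the low functions.

Apply Lemma~\ref{lem neck} with $C\delta^3$ in place of $\delta$, with $\tau=\e^2t_p$, and with the high parts of $F_{i,p}$ and $F_{j,p}$ on $\{\rho=r\}$ as data. Let $N_p$ be the resulting neck, and let $f_{i,p}$ and $\hat f_{i,p}$ be the functions on the side of $E_i$. The mismatch
\[
m_{i,p}=(F_{i,p}-f_{i,p})|_{\rho=r}=\ell_{i,p}(z_{i,p})+O(\delta^3)
\]
is a low function.

Extend $f_{i,p}-\hat f_{i,p}$ outwards, by a fixed linear extension operator, to a function $\xi_{i,p}$ which vanishes near $\{\rho=2r\}$. On $\{r\le\rho\le2r\}$, consider the difference between the values of $H-h$ on the graphs of $F_{i,p}+\xi_{i,p}$ and of $F_{i,p}$. Subtract from it its trace on $\{\rho=r\}$, multiplied by a radial cut-off, and extend the result by zero to the rest of $S_i[v_i]$. Summing over $p$, we obtain a function $\mathcal R_i$. By Lemma~\ref{lem neck}(iii), $\|\mathcal R_i\|_{C^{0,\alpha}}=o(1)$.

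Consider the equations
\begin{equation}\label{aux}
\mathcal G\big(\NN[v_i]+(\mathcal R_i,0)\big)=0\,,\qquad m_{i,p}=0\,.
\end{equation}
If they hold, then on $\{\rho\le r\}$ the graph of $F_{i,p}$ has mean curvature $h$ and the same boundary values as $\hat f_{i,p}$. So $F_{i,p}=\hat f_{i,p}$ there, and $F_{i,p}+\xi_{i,p}=f_{i,p}$ on $\{r/2\le\rho\le r\}$. In particular, the trace which we subtracted is zero.

The necks $N_p$, the graphs of $F_{i,p}+\xi_{i,p}$ and the remaining parts of the $S_i[v_i]$ therefore form an embedded $C^{2,\alpha}$ hypersurface $M$. It bounds a connected set $\Om\subseteq K_\e$ and satisfies Young's law. Moreover, $H_M-h$ vanishes on the necks and belongs to $\mathcal Z_i$ on the $i$-th cell.

\medskip

\noindent{\it Step three: the remaining obstruction.} Assume \eqref{aux}. Cut $\Om$ along small disks $\Delta_p$ spanning the waists of the necks. Let $\Om^i$ be the $i$-th piece and $M^i$ its part of $M$. For a translation $w$ of $E_i$, define
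\[
G_i\cdot w=\e^{-2}\int_{M^i}(H_M-h)\,w\cdot\nu_M\,.
\]
By the choice of $\mathcal Z_i$, the equation $G=0$ implies $H_M=h$. The divergence theorem gives
\[
\e^2\,G_i\cdot w=\Psi(\Om^i;1,w)-\sum_p\Big(\int_{\pa\Delta_p}w\cdot\mu-\int_{\Delta_p}h\,w\cdot\nu_{\Om^i}\Big)\,,
\]
where the first integral in $\Psi$ is taken over $M^i$.

At the scale of its waist, $N_p$ is $o(1)$-close to the Delaunay neck, by Lemma~\ref{lem neck}(i). By \eqref{del}, the term in parentheses is therefore $\e^2\big(-t_p\nabla_{c_i}d_p\cdot w+O(\delta^2)+o(1)\big)$. Outside a set of area $o(1)$, $M^i$ is $O(\delta^2)$-close in $C^1$ to the boundary of the cell centered at $c_i(s,0)$. Using Lemma~\ref{lem bulk}, we conclude that, for small $\e$,
\begin{equation}\label{Gclose}
|G-G_0(s,t)|\le C\delta^2\,.
\end{equation}
So far $G$ is defined, and continuous, only on the closed subset of $\mathcal B$ where \eqref{aux} holds. By Tietze's theorem we extend it to $\mathcal B$, preserving \eqref{Gclose}.

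\medskip

\noindent{\it Step four: the fixed point.} Consider the map
\[
v_i\mapsto v_i-\mathcal G\big(\NN[v_i]+(\mathcal R_i,0)\big)\,,\qquad z_{i,p}\mapsto z_{i,p}-\ell_{i,p}^{-1}m_{i,p}\,,\qquad(s,t)\mapsto(s,t)-J^{-1}G\,.
\]
The new $v_i$ has norm $O(\delta^6)+o(1)$, the new $z$ has size $O(\delta^3)$, and the new $(s,t)$ is within $O(\delta^2)$ of $(0,t^*)$. If $\delta$ and then $\e$ are small, the map sends $\mathcal B$ into itself, and Schauder's theorem gives a fixed point. There \eqref{aux} holds and $G=0$. By elliptic regularity, $\Om$ is a rescaled critical droplet. Letting $\delta\to0$ slowly with $\e$ gives the asserted convergence. \qed

\subsection{Proof of Lemma~\ref{lem neck}}
Let $\gamma=7/4$. Denote by $\|u\|_\gamma$ the scale-invariant $C^{2,\alpha}$ norm on $D_\tau$ with weight $\rho^{-\gamma}$, and by $\|f\|_{\gamma-2}$ the corresponding $C^{0,\alpha}$ norm with weight $\rho^{2-\gamma}$. Let $L$ be the Jacobi operator of $D_\tau$.

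\medskip

\noindent{\it Step one: the linear problem.} We solve $Lu=f$ with two side conditions: the high part of $u$ has prescribed boundary values $\varphi$, and the low part has zero Cauchy data on the waist. We claim that, for small $\tau$,
\begin{equation}\label{lin}
\|u\|_\gamma\le C\big(\|f\|_{\gamma-2}+\|\varphi\|_{C^{2,\alpha}}\big)\,.
\end{equation}
Otherwise, by Schauder estimates, there are $\tau_j\to0$ and solutions $u_j$ whose data tend to zero, while $\rho^{-\gamma}|u_j|$ attains its maximum $1$ at radius $\rho_j$. Rescale by $\rho_j$. We obtain a non-zero limit, bounded by $\rho^\gamma$, of one of three kinds.

If $\rho_j/a_j$ is bounded, the limit is a Jacobi field on a catenoid. Its low part vanishes by the Cauchy condition. A component of degree $m\ge2$ behaves at each end like $\rho^m$ or like $\rho^{2-n-m}$. As $\gamma<2$, it is $o(\rho^{1-n})$. But $\rho^{1-n}$ is a positive solution of the equation in degree one, so the maximum principle applied to the quotient shows that this component is zero.

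If $a_j\ll\rho_j\ll1$, the limit is harmonic on $\R^n\setminus\{0\}$, and it vanishes because $\gamma$ is not an integer.

If $\rho_j$ stays away from zero, the limit extends to a Jacobi field on a small spherical disk which vanishes to first order at the center. Its low part is then zero. Its high part has zero boundary values, so it is zero too.

This proves \eqref{lin}. Existence follows from the Fredholm alternative for the high part and from ordinary differential equations for the low part.

\medskip

\noindent{\it Step two: the nonlinear problem.} Take graphs over $D_\tau$ along a rotationally symmetric transversal field which is normal for $\rho\le r/4$ and vertical for $\rho\ge r/3$. Up to multiplication of the unknown by a harmless radial factor, the linearized mean curvature operator is $-L$. The geometry of $D_\tau$ is bounded at scale $\rho$, and $\gamma>1$. So the nonlinear remainder $Q$ satisfies
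\[
\|Q(u)-Q(u')\|_{\gamma-2}\le C\big(\|u\|_\gamma+\|u'\|_\gamma\big)\|u-u'\|_\gamma\,.
\]
The term $h-n$ has norm and Lipschitz constant $O(C_0\tau)$. By \eqref{lin}, the contraction principle gives a unique solution with $\|u\|_\gamma\le C\delta$. Its low part is generated only by $Q$ and by $h-n$. This proves (i) and (ii). Continuity follows from uniqueness and compactness.

As $\tau\to0$, each sheet converges, along subsequences, to a graph of mean curvature $n$ over the punctured disk. By (i) this graph is $C^1$ across the origin, so it solves the equation on the whole disk. By uniqueness for the Dirichlet problem, $f^\pm-\hat f^\pm\to0$ locally uniformly away from the origin. This difference solves a linear elliptic equation and vanishes on $\{\rho=r\}$, so Schauder estimates give (iii).

\medskip

\noindent{\it Step three: embeddedness.} Where $\rho\le5a$, the hypersurface $N/a$ is a small perturbation of a piece of catenoid. Where $\rho\ge3a$, each sheet is a vertical graph $\pm f_\tau+W$, and $W$ obeys the bounds in (i). Cut $W$ off between $\rho=3a$ and $\rho=4a$, so that it vanishes on $\{\rho\le3a\}$. Subtracting the equations for the two graphs and using \eqref{gap}, we find
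\[
|\Delta W|\le\omega(\rho):=\Big(C\delta\big(\rho^{5/4}+a^2\rho^{-9/4}\big)+CC_0\tau\Big)\,1_{\{\rho\ge3a\}}\,.
\]
Write $W$ as a Newtonian potential plus a harmonic function, and subtract from each its first-order Taylor polynomial at the origin. This yields
\[
|W|\le C\rho^2\Big(\delta+\int_\rho^r\frac{\omega(s)}s\,ds\Big)+C\rho\int_0^\rho\omega(s)\,ds\le C\delta\big(\rho^2+\rho\,a^{3/4}+a\big)\le C\delta\,(\rho^2+a)\,,
\]
as soon as $C_0\tau|\log a|\le\delta$. By \eqref{gap}, the two sheets are disjoint if $\delta_0$ is small. \qed

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

\noindent{\it Step one: sessile droplets.} Suppose that a balanced cluster contains a ball, and let $E_i$ be a highest one. Then $\nabla_{c_i}d_p\cdot e\ge0$ for every $p$, while $\nabla_{c_i}U_b\cdot e=\omega_{n+1}\nabla g\cdot e>0$. This contradicts \eqref{balance}, so all the cells are caps.

Let $w$ be a unit eigenvector of $\nabla^2\s(x_0)$ with eigenvalue $\mu>0$. Let $\bar y$ be the average of the $y_i$, and set $\xi_i=(y_i-\bar y)\cdot w$. Pair \eqref{balance} with $\dot c_i=\xi_iw$. The linear terms of $U_b$ cancel, and we are left with
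\[
\k_0\,\mu\sum_i\xi_i^2+\sum_pt_p\,\frac{(\xi_i-\xi_j)^2}{|c_i-c_j|}=0\,,
\]
where $E_i$ and $E_j$ are the cells which meet at $p$. Hence all the $\xi_i$ vanish, and the centers lie in an affine subspace parallel to the negative eigenspace. At a minimum this subspace is a point. If the index is one it is a line, and the cluster is a chain because it is connected.

Suppose now that the index is one and that $\s_0>0$. Let $w$ be a unit eigenvector with eigenvalue $-\mu<0$, and let $\bar y$ be the critical point of $U_0$ for a single cap. For $k\ge1$ set
\[
y_j=\bar y+(2j-k-1)\,w\quad(1\le j\le k)\,,\qquad t_j=\k_0\,\mu\,j(k-j)\quad(1\le j<k)\,,
\]
where $t_j$ belongs to the contact of the $j$-th and $(j+1)$-th caps. Then \eqref{balance} holds, the constraints are independent, and the contacts lie at height $\s_0>0$. The Hessian of the constrained energy is block diagonal. It is negative on the common translation along $w$, and positive definite on the displacements orthogonal to $w$. So Theorem~\ref{thm exist} applies.

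\medskip

\noindent{\it Step two: pendent droplets.} Consider a cap $E_1$ and balls $E_2,\dots,E_k$, subject to the independent constraints $|c_{j+1}-c_j|=2$. In the coordinates $y_1$ and $u_j=(c_{j+1}-c_j)/2\in S^n$,
\[
U_0=\frac{\k_0}2\nabla^2\s[y_1,y_1]+(\mbox{an affine function of }y_1)+2\,\omega_{n+1}\sum_{j=1}^{k-1}(k-j)\,\nabla g\cdot u_j\,.
\]
This function has a non-degenerate critical point at which every $u_j$ equals $u=-\nabla g/|\nabla g|$. The multipliers are $t_j=\omega_{n+1}(k-j)|\nabla g|>0$. The hypothesis says that $c_2\cdot e=\s_0+2\,u\cdot e>1$. So the balls and the contacts lie off the wall, and Theorem~\ref{thm exist} applies. \qed

\end{document}
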